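\documentclass[12pt,reqno]{amsart}
\usepackage[centering,margin=70pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{nThm}{Theorem}
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{cor}[Thm]{Corollary}
\newtheorem{lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[Thm]{Definition}
\newtheorem{cons}[Thm]{Construction}
\newtheorem{ex}[Thm]{Example}
\newtheorem{rmk}[Thm]{Remark}
\newtheorem*{nrmk}{Remark}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Ult}{\mathsf{Ult}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\AC}{\mathsf{AC}^0}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\pb}[2]{#1\langle #2\rangle}

\title{Conceptual completeness for finite models}
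\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an analogue of Makkai's conceptual completeness for finite models, with circuits in the role of ultraproducts. A set-valued functor on finite relational structures and their homomorphisms is definable in coherent logic if and only if it is computed by circuits of constant depth and polynomial size. More generally, the classifying pretopos of a guarded coherent theory is the category of such functors on its finite models. The 0-dimensional case gives a short proof of Rossman's homomorphism preservation theorem, and extends it to logic with counting quantifiers. The main tool is a tower of covers whose limit is a profinite graph without long paths.
\end{abstract}
\maketitle

A theory can be recovered from its models once these carry enough structure. For coherent theories the structure is the ultraproduct \cite{Makkai,Lurie}. For geometric theories with enough models it is the ultraconvergence of a virtual ultracategory \cite{Saadia}. This paper asks what remains when only \emph{finite} models are allowed. Ultraproducts are then unavailable, compactness fails, and so do the theorems of Beth and Craig, which are close relatives of conceptual completeness \cite{Gurevich}.

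We show that conceptual completeness survives for a class of theories that we call \emph{guarded}. It includes the theory of all structures in a finite relational signature and the theory of graphs. Preservation of ultraproducts is replaced by a bound on computation. We write $\Fin(T)$ for the category of finite models of $T$ and homomorphisms, and $\AC(\Fin(T),\Set)$ for the category of functors computed by non-uniform circuits of constant depth and polynomial size.

\begin{nThm}
Let $T$ be a guarded theory with classifying pretopos $\bbT$. Evaluation at finite models is an equivalence
\[\bbT\stackrel{\sim}\longrightarrow\AC(\Fin(T),\Set).\]
\end{nThm}

The circuits may use the order of their input, and circuits for different input sizes need not be related. Functoriality alone forces the result to be given by one finite list of existential positive formulas.

The 0-dimensional case concerns subfunctors of the terminal functor, that is, classes closed under homomorphisms. Here our method gives somewhat more.

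\begin{nThm}
For a class of finite models of a guarded theory that is closed under homomorphisms, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item it is defined by an existential positive sentence;
\item it is defined by a first-order sentence;
\item it is defined by a first-order sentence with counting quantifiers;
\item it is decided by circuits of constant depth and polynomial size.
\end{enumerate}
\end{nThm}

\subsection*{Similar works}
For the class of all finite structures, the equivalence of (i) and (ii) is Rossman's theorem \cite{Ros08}. Rossman later derived it from lower bounds for constant-depth formulas \cite{Ros17}. The idea of using such lower bounds is his, and we claim no priority for condition (iv). He also showed that the passage from (ii) to (i) preserves quantifier rank \cite{Ros25}, using the construction of Cai, F\"urer and Immerman \cite{CFI}. These two later arguments are applied to a minimal core of the class. An arbitrary class closed under homomorphisms need not have one, as the digraphs containing a directed cycle show, and our Theorem \ref{thm:cover} lets us do without. To our knowledge, that theorem, condition (iii), and the reconstruction theorem are new. None of Rossman's preservation theorems is used in our proofs.

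Functors on countable structures have been identified with interpretations under hypotheses of computability \cite{HMMM} and Borel measurability \cite{Chen}. The theorem of \cite{Saadia} was obtained independently in \cite{vGMT,Hamad}. Later work has varied the fragment of logic \cite{DTY}, the notion of convergence \cite{ST}, and the categorical dimension \cite{MY}.

\tableofcontents

\section*{Introduction}

\subsection{Makkai's theorem and its extension}
An object of the classifying pretopos $\bbT$ of a coherent theory $T$ can be evaluated in every model, and so gives a functor $\Mod(T)\to\Set$. Makkai showed that these are exactly the functors that preserve ultraproducts in a coherent way:
\[\bbT\simeq\Ult(\Mod(T),\Set).\]
Saadia's theorem treats the whole classifying topos, and it works over any separating class of points. The topos is the category of ultrasheaves on that class \cite[\S8]{Saadia}.

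\subsection{Finite models}
Let $T$ be the empty theory in a finite relational signature. Its finite models form a separating class of points, so Saadia's theorem applies. However, the classifying topos is the functor category $\Set^{\Fin(T)}$, and the ultrasheaves are simply all the functors \cite[\S5]{Saadia}. Many of them are not given by finitary formulas. An example is the functor of connected components.

The finite counterpart of Makkai's theorem must therefore locate $\bbT$ inside $\Set^{\Fin(T)}$ by a condition that does not mention coherent formulas. We show that being computable in constant depth is such a condition.

\begin{nrmk}
The condition has to involve morphisms. Send every finite graph to $\{0,1\}$. Let a homomorphism act as the identity if its source and target have the same chromatic number, and as the constant map $0$ otherwise. This functor is constant on objects, and it is not definable.
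\end{nrmk}

\subsection{Twists}
The proof uses one operation on structures. Choose some elements, arrange them in levels $0,\dots,m$, and double them into two sheets. Keep only the first sheet at level $0$ and only the second at level $m$. We call the result an \emph{$m$-twist}. When $m$ is large, neither a formula of given rank nor a circuit of given depth and exponent can detect that the two ends lie on different sheets. Hence a functor of constant depth sends the projection from a twist to a surjection.

A twist destroys some long paths and may create others, so there is no obvious way to finish by induction. Instead we perform all possible twists and take the inverse limit. The limit is a profinite graph with no long path, and it maps continuously to a finite forest of height $m$. By compactness, so does a finite stage of the tower. Every element of the functor then comes from a structure of bounded tree-depth, and a counting argument bounds the size of that structure.

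\subsection*{Structure of the paper}
Section \ref{sec:models} introduces guarded theories and definable functors, and Section \ref{sec:twists} introduces twists. Section \ref{sec:limit} contains the compactness argument (Theorem \ref{thm:cover}). Section \ref{sec:fg} deduces a criterion for finite generation (Theorem \ref{thm:fg}). We check this criterion with a game in Section \ref{sec:zero} and with a circuit lower bound in Section \ref{sec:circuits}. That lower bound (Theorem \ref{thm:lower}) is the only substantial result that we quote. The reconstruction theorem is proved in Section \ref{sec:main}.

\subsection*{Conventions}
We fix a finite signature $\sigma$ of relation symbols of positive arity. Structures may be empty. \emph{Coherent} and \emph{existential positive} are synonyms. We write $[n]=\{1,\dots,n\}$.

A \emph{graph} is a set with a reflexive and symmetric relation $\sim$, and morphisms preserve $\sim$. The graphs that occur as models, in examples, are the usual simple ones. The complete graph on a set $S$ is $K_S$. A graph \emph{over} a set $S$ is a graph with an arbitrary function to $S$. A \emph{walk} is a sequence of vertices, each adjacent to the next, and a \emph{path} is a walk without repetition. A subset of a graph carries the induced relation.

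Circuits have negations, and conjunctions and disjunctions of unbounded fan-in.

\section{Finite models}\label{sec:models}

\begin{defn}
A \emph{guarded theory} is a set of sequents
\[\alpha_1\wedge\dots\wedge\alpha_p\ \vdash\ \bigvee_i\bigwedge_j\beta_{ij}\]
in which the disjunction and the conjunctions are finite, the $\alpha_l$ and $\beta_{ij}$ are atomic formulas other than equalities, and any two distinct variables of the same $\beta_{ij}$ occur together in some $\alpha_l$.
\end{defn}

\begin{ex}
The empty theory is guarded. So is the theory of simple graphs, with axioms $E(x,y)\vdash E(y,x)$ and $E(x,x)\vdash\bot$. One may add any set of axioms with conclusion $\bot$. This gives, for instance, the triangle-free graphs and the $k$-colourable graphs.
\end{ex}

From now on $T$ is a guarded theory, and a \emph{functor} is a functor $\Fin(T)\to\Set$.

\begin{cons}
Let $A$ be a structure and let $G$ be a graph over $A$, with projection $p:G\to A$. The structure $\pb AG$ has universe $G$. A relation holds of $(g_1,\dots,g_k)$ when it holds of $(pg_1,\dots,pg_k)$ in $A$ and the $g_i$ are pairwise adjacent.

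The map $p:\pb AG\to A$ is a homomorphism, and $\pb A{K_A}=A$. A morphism $G\to G'$ over $A$ is a homomorphism $\pb AG\to\pb A{G'}$ over $A$.
\end{cons}

\begin{lem}\label{lem:closed}
If $A$ is a model of $T$, then so is $\pb AG$. In particular, so is every induced substructure of $A$.
\end{lem}
\begin{proof}
Suppose that a tuple of $\pb AG$ satisfies the premise of an axiom. Its image in $A$ satisfies the premise, and hence one of the disjuncts. The entries of each atom of that disjunct are pairwise adjacent, by the guard condition. So the disjunct holds in $\pb AG$. For the last claim, take for $G$ the complete graph on a subset.
\end{proof}

\begin{lem}\label{lem:fmp}
A coherent sequent that holds in all finite models of $T$ is provable from $T$.
\end{lem}
\begin{proof}
Let $\bar a$ satisfy the premise in an arbitrary model. Then it does so in the finite substructure formed by $\bar a$ and witnesses for the quantifiers. That substructure is a model, so the conclusion holds in it, and hence in the original model. The completeness theorem for coherent logic \cite{MR} finishes the proof.
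\end{proof}

\begin{defn}
A functor $F$ is \emph{finitely generated} if there are finitely many elements $x_i\in F(P_i)$ such that every element of every $F(A)$ has the form $F(f)(x_i)$ for some $f:P_i\to A$. It has \emph{polynomial growth} if, for some integer $c\geq1$, we have $|F(A)|\leq(|A|+2)^c$ for all $A$.
\end{defn}

There are finitely many structures of each size up to isomorphism. So a functor with finite values is finitely generated as soon as all its elements come from structures of bounded size.

\begin{lem}\label{lem:sub}
A finitely generated subfunctor of $A\mapsto A^k$ is defined by a coherent formula.
\end{lem}
\begin{proof}
The subfunctor generated by $\bar p\in P^k$ consists of the images of $\bar p$ under homomorphisms out of $P$. To define it, quantify existentially one variable for each element of $P$, list the atomic facts of $P$, and equate the free variables with those of $\bar p$. Now take a finite disjunction.
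\end{proof}

We recall the description of the classifying pretopos $\bbT$ from \cite{MR}. An object is a finite family of coherent formulas $\varepsilon_{ij}(\bar x_i,\bar y_j)$ that provably defines a partial equivalence relation on a disjoint union $\bigsqcup_iA^{k_i}$. An arrow is a family of coherent formulas that provably defines a function between the sets of classes, up to provable equivalence. Taking the set of classes gives a functor
\[\ev:\bbT\longrightarrow\Set^{\Fin(T)}.\]
A functor is \emph{definable} if it is isomorphic to one in the image of $\ev$.

\begin{prop}\label{prop:ff}
The functor $\ev$ is fully faithful.
\end{prop}
\begin{proof}
It is faithful by Lemma \ref{lem:fmp}. Let $X=(\varepsilon_{ij})$ and $Y=(\eta_{kl})$ be objects, and let $\alpha:\ev(X)\to\ev(Y)$ be a natural transformation. Let $S_{ik}(A)$ be the set of pairs $(\bar a,\bar b)$ that represent classes in the summands $i$ and $k$ and satisfy $\alpha_A[\bar a]=[\bar b]$. By naturality, $S_{ik}$ is a subfunctor of a power of $A$.

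Take $(\bar a,\bar b)\in S_{ik}(A)$. Let $A'\subseteq A$ consist of $\bar a$ and witnesses for $\varepsilon_{ii}(\bar a,\bar a)$. Then $\alpha_{A'}[\bar a]=[\bar b']$ for a tuple $\bar b'$ of $A'$, in some summand $l$. Naturality gives $\eta_{lk}(\bar b',\bar b)$ in $A$. Adding to $A'$ the tuple $\bar b$ and witnesses for this formula, we get a substructure $A''$ of bounded size with $(\bar a,\bar b)\in S_{ik}(A'')$.

So $S_{ik}$ is finitely generated, and Lemma \ref{lem:sub} defines it by a coherent formula. These formulas define a function in every finite model. By Lemma \ref{lem:fmp} they form an arrow of $\bbT$, which $\ev$ sends to $\alpha$.
\end{proof}

\begin{lem}\label{lem:kernel}
Let $F$ be generated by finitely many $x_i\in F(P_i)$, and put
\[R_{ij}(A)=\{(f,g)\in\Hom(P_i,A)\times\Hom(P_j,A):F(f)(x_i)=F(g)(x_j)\}.\]
If all the functors $R_{ij}$ are finitely generated, then $F$ is definable.
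\end{lem}
\begin{proof}
We regard $R_{ij}(A)$ as a subset of $A^{|P_i|}\times A^{|P_j|}$. By Lemma \ref{lem:sub} it is defined by a coherent formula $\varepsilon_{ij}$. In every finite model these formulas define a partial equivalence relation, whose set of classes is naturally isomorphic to $F(A)$. By Lemma \ref{lem:fmp} they form an object of $\bbT$.
\end{proof}

\section{Twists}\label{sec:twists}

Fix an integer $m\geq1$ and let $L=\{0,\dots,m\}\cup\{\bot\}$ be the set of \emph{levels}. A \emph{labelling} of a graph or a structure is an arbitrary function to $L$.

\begin{defn}
The graph $\Gamma^-$ has the vertices
\[\bot,\qquad(0,0),\qquad(i,0)\text{ and }(i,1)\text{ for }0<i<m,\qquad(m,1).\]
Any two vertices are adjacent, except for the pairs $(i,0)$, $(j,1)$ with $|i-j|\leq1$. The graph $\Gamma^+$ is defined in the same way, with $(m,0)$ in place of $(m,1)$. Both are graphs over $L$: the vertex $(i,\epsilon)$ has level $i$, and $\bot$ has level $\bot$.
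\end{defn}

These are the twisted and untwisted graphs of \cite{CFI} for a path, with one further vertex adjacent to everything.

\begin{cons}\label{cons:twist}
Let $\Gamma$ be a graph over $L$, and let $\lambda$ be a labelling of a graph $G$. The graph $G\times_\lambda\Gamma$ consists of the pairs $(g,\gamma)$ with $\gamma$ of level $\lambda(g)$, and adjacency is taken in both coordinates. For a labelling $\lambda$ of a structure $A$, we put $A\times_\lambda\Gamma=\pb A{K_A\times_\lambda\Gamma}$.

The \emph{$m$-twists} of $G$ and $A$ along $\lambda$ are
\[G^\lambda=G\times_\lambda\Gamma^-\longrightarrow G\qquad\text{and}\qquad A^\lambda=A\times_\lambda\Gamma^-\longrightarrow A.\]
If $G$ is a graph over $A$ and $\lambda$ is a labelling of $G$, the definitions give
\begin{equation}\label{eq:compat}
\pb AG^{\lambda}=\pb A{G^\lambda}.
\end{equation}
\end{cons}

\begin{defn}
A functor $F$ \emph{lifts along $m$-twists} if $F(A^\lambda)\to F(A)$ is surjective for every $A\in\Fin(T)$ and every labelling $\lambda$ of $A$.
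\end{defn}

\begin{lem}\label{lem:small}
If $|P|\leq m$, every homomorphism $f:P\to A$ lifts to every $m$-twist $A^\lambda$.
\end{lem}
\begin{proof}
Some level $j\in\{0,\dots,m\}$ is missed by $\lambda f$. The vertex $\bot$, the vertices $(i,0)$ with $i<j$, and the vertices $(i,1)$ with $i>j$ are pairwise adjacent in $\Gamma^-$. Send $z\in P$ to the pair formed by $f(z)$ and the vertex of level $\lambda f(z)$ in this list.
\end{proof}

\begin{defn}
For a set $A$ and $k\geq0$, let $U_k(A)$ be the graph of nonempty sequences in $A$ of length at most $k$. Two sequences are adjacent if one is a prefix of the other. This is a graph over $A$, by taking the last entry. For a structure $A$, we put $E_k(A)=\pb A{U_k(A)}$.

A \emph{forest structure of height at most $k$} is a structure with a partial order such that the elements below any given one form a chain, every chain has at most $k$ elements, and the entries of every tuple in a relation form a chain.
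\end{defn}

Under the prefix order, $E_k(A)$ is a forest structure of height at most $k$. The construction $E_k$ is the Ehrenfeucht--Fra\"iss\'e comonad of \cite{AS}, and the least height of a forest order on a structure is its tree-depth \cite{NO}.

\section{The limit of all twists}\label{sec:limit}

This section is about graphs only, and its aim is the following theorem.

\begin{Thm}\label{thm:cover}
For every finite set $A$ there are a finite tower of $m$-twists
\[G_N\longrightarrow\dots\longrightarrow G_1\longrightarrow G_0=K_A\]
and a morphism $G_N\to U_m(A)$ over $A$.
\end{Thm}

\begin{cons}
We build an infinite tower of $m$-twists $\dots\to G_1\to G_0=K_A$, in rounds. Suppose that a round starts at $G_j$. This graph has finitely many labellings. We list them and twist along each in turn, after pulling it back to the current graph. The next round starts at the resulting graph. In this way, for every $j$ and every labelling $\lambda$ of $G_j$, some $G_{i+1}$ is the twist of $G_i$ along the pullback of $\lambda$.

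Let $P$ be the inverse limit of the tower, a profinite set. Write $x_i$ for the image of $x\in P$ in $G_i$, and put $p(x)=x_0\in A$. We declare $x\sim y$ if $x_i\sim y_i$ for all $i$. This is a closed relation, and it makes $P$ a graph over $A$.
\end{cons}

We use two standard facts. A continuous function from $P$ to a finite set factors through some $G_j$. An inverse limit of nonempty finite sets is nonempty.

\begin{lem}\label{lem:sheet}
Let $\lambda:P\to L$ be continuous. There is a continuous function $s$ from $P\setminus\lambda^{-1}(\bot)$ to $\{0,1\}$ such that:
\begin{enumerate}[label=(\roman*)]
\item $s=0$ on $\lambda^{-1}(0)$ and $s=1$ on $\lambda^{-1}(m)$;
\item $s(x)=s(y)$ whenever $x\sim y$ and $|\lambda(x)-\lambda(y)|\leq1$.
\end{enumerate}
\end{lem}
\begin{proof}
The function $\lambda$ comes from a labelling of some $G_j$, and some $G_{i+1}$ is the twist along its pullback. The composite $P\to G_{i+1}\to\Gamma^-$ is a continuous morphism over $L$. Let $s$ be its second coordinate.
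\end{proof}

\begin{lem}\label{lem:nopath}
Every path in $P$ has at most $m$ vertices.
\end{lem}
\begin{proof}
Suppose that $z^0\sim\dots\sim z^m$ are distinct. They have disjoint clopen neighbourhoods, so there is a continuous labelling with $\lambda(z^i)=i$. Lemma \ref{lem:sheet} gives $0=s(z^0)=\dots=s(z^m)=1$, which is absurd.
\end{proof}

A \emph{component} of a subset $U\subseteq P$ is a connected component of the graph $U$. A subset of $U$ is \emph{saturated in $U$} if it is a union of components of $U$.

\begin{lem}\label{lem:separate}
Let $U\subseteq P$ be clopen and let $C$ be a component of $U$. Then $C$ is closed. Moreover, if $Z\subseteq U$ is closed and disjoint from $C$, some clopen set saturated in $U$ contains $C$ and is disjoint from $Z$.
\end{lem}
\begin{proof}
Fix $x\in C$. By Lemma \ref{lem:nopath} and reflexivity, $C$ is the set of endpoints of the walks with $m$ steps in $U$ that start at $x$. These walks form a closed subset of $U^{m+1}$, so $C$ is closed.

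By compactness of $Z$, it is enough to treat the case $Z=\{y\}$. Write $U$ as the preimage of a subset $U_j\subseteq G_j$, and let $U_i\subseteq G_i$ be the preimage of $U_j$ for $i\geq j$. The walks with $m$ steps from $x_i$ to $y_i$ in $U_i$ form an inverse system of finite sets. Its limit is empty, because $y\notin C$. So for some $i$ the distance $d_i(x_i,y_i)$ in the graph $U_i$ exceeds $m$, where infinite distances are allowed. Put
\[\lambda(z)=\min(m,d_i(x_i,z_i))\ \text{ for }z\in U,\qquad\lambda(z)=\bot\ \text{ for }z\notin U.\]
This labelling is continuous, and the levels of two adjacent points of $U$ differ by at most one. Hence the function $s$ of Lemma \ref{lem:sheet} is constant on each component of $U$. Since $s(x)=0$ and $s(y)=1$, the set $s^{-1}(0)$ is as required.
\end{proof}

Call a clopen set $V\subseteq P$ \emph{$k$-good} if there is a continuous morphism $V\to U_k(A)$ over $A$. Clopen subsets of $k$-good sets are $k$-good.

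\begin{lem}\label{lem:union}
Let $U$ be clopen. A finite union of $k$-good sets that are saturated in $U$ is $k$-good and saturated in $U$.
\end{lem}
\begin{proof}
Taking differences, we may assume that the sets are disjoint. Since they are saturated, no point of one is adjacent to a point of another. So the morphisms glue.
\end{proof}

The next proof is a continuous form of the depth-first search which shows that a graph without long paths has small tree-depth.

\begin{lem}\label{lem:induction}
Let $U\subseteq P$ be clopen, let $C$ be a component of $U$, and let $x\in C$. Suppose that every path in $C$ starting at $x$ has at most $k$ vertices. Then $C$ is contained in a $k$-good set saturated in $U$.
\end{lem}
\begin{proof}
We argue by induction on $k$. For $k=0$ the hypothesis never holds. Let $k\geq1$, and put $a=p(x)$ and $U'=U\setminus p^{-1}(a)$. The set $U'$ is clopen, and $C\cap U'$ is a union of components of $U'$.

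Let $C'$ be one of these components. Take a shortest path in $C$ from $x$ to $C'$, and let $x'\in C'$ be its endpoint. This path meets $C'$ only in $x'$, and $x\neq x'$ because $x\notin U'$. It can be prolonged by any path in $C'$ starting at $x'$, so the latter has at most $k-1$ vertices. By induction, $C'$ lies in a $(k-1)$-good set saturated in $U'$.

The set $C\cap U'$ is compact. By Lemma \ref{lem:union}, it therefore lies in a single $(k-1)$-good set $V'$ saturated in $U'$, which we take empty if $C\cap U'$ is empty. Let $f':V'\to U_{k-1}(A)$ be a continuous morphism over $A$.

The closed set $U'\setminus V'$ is disjoint from $C$. Lemma \ref{lem:separate} gives a clopen set $V\supseteq C$, saturated in $U$, with $V\cap U'\subseteq V'$. Define $f:V\to U_k(A)$ by
\[f(z)=\begin{cases}(a)&\text{if }p(z)=a,\\ (a)^\frown f'(z)&\text{otherwise.}\end{cases}\]
This map is continuous and lies over $A$. It preserves adjacency, since $f'$ does and $(a)$ is a prefix of every value of $f$.
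\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
By Lemmas \ref{lem:nopath} and \ref{lem:induction}, every component of $P$ lies in an $m$-good set saturated in $P$. By compactness and Lemma \ref{lem:union}, there is a continuous morphism $f:P\to U_m(A)$ over $A$.

As a function, $f$ factors through some $f_j:G_j\to U_m(A)$. For $i\geq j$, let $f_i$ be the composite of $f_j$ with $G_i\to G_j$. Let $D_i$ be the set of pairs $u\sim v$ of $G_i$ such that $f_i(u)\not\sim f_i(v)$, or such that $f_i(u)$ and $u$ lie over different elements of $A$. The $D_i$ form an inverse system of finite sets. Its limit is empty, because $f$ is a morphism over $A$. So some $D_N$ is empty, and then $f_N$ is a morphism over $A$.
\end{proof}

\begin{rmk}
The $m$-twists are the pullbacks of the single morphism $\Gamma^-\to K_L$, so they generate a Grothendieck topology on finite graphs. Lemma \ref{lem:sheet} says that $P$ defines a point of the associated coherent topos, and the tower is the usual construction of a point in the proof of Deligne's theorem. What we have done is to describe these points well enough to recognize that $U_m(A)\to K_A$ is a cover.
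\end{rmk}

\section{Finite generation}\label{sec:fg}

We start with a fact about supports, of a kind familiar from the theory of set functors \cite{Trnkova}.

\begin{lem}\label{lem:support}
Let $H$ be a functor from nonempty finite sets to sets, with $|H([n])|=O(n^c)$ for some $c\geq1$. Suppose that $y\in H([N])$ is not in the image of $H(I)$ for any nonempty proper subset $I\subset[N]$. Then $N\leq c$.
\end{lem}
\begin{proof}
We may assume that $N\geq2$. Let $f,g:[N]\to[n]$ be injections with different images. Choose a retraction $r$ of $f$ that is constant outside the image of $f$. If the two images meet, we take the constant to be some $j$ with $f(j)$ in their intersection. Then $rg$ is not surjective.

If $H(f)(y)=H(g)(y)$, applying $H(r)$ gives $y=H(rg)(y)$, contrary to the hypothesis. Hence $|H([n])|\geq\binom nN$ for all $n\geq N$, and so $N\leq c$.
\end{proof}

\begin{Thm}\label{thm:fg}
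A functor is finitely generated if and only if it has polynomial growth and lifts along $m$-twists for some $m$. In that case, it is generated by finitely many elements on forest structures of height at most $m$.
\end{Thm}
\begin{proof}
A finitely generated functor has polynomial growth. By Lemma \ref{lem:small}, it lifts along $m$-twists as soon as $m$ bounds the size of the generators.

Conversely, suppose that $|F(A)|\leq(|A|+2)^c$ and that $F$ lifts along $m$-twists. Let $x\in F(A)$, and take the tower of Theorem \ref{thm:cover} for the underlying set of $A$. By Lemma \ref{lem:closed} and \eqref{eq:compat}, each map $\pb A{G_{i+1}}\to\pb A{G_i}$ is an $m$-twist of a model of $T$. So $x$ is in the image of $F(\pb A{G_N})$, and hence in the image of $F(E_m(A))$.

Choose a downward closed substructure $B\subseteq E_m(A)$ of least size such that $x$ is the image of some $y\in F(B)$. It is a forest structure of height at most $m$. We shall bound $|B|$ in terms of $\sigma$, $m$ and $c$, which will prove the theorem.

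The \emph{type} of $v\in B$ is the isomorphism class of the ordered $\sigma$-structure formed by the elements comparable with $v$, with $v$ distinguished. Two elements are \emph{siblings} if they have the same strict predecessors. In particular, the minimal elements are siblings.

Let $v_1,\dots,v_N$ be distinct siblings of the same type. Let $D_i=\{w:w\geq v_i\}$, and let $B^-$ be the complement of the union of the $D_i$. For a nonempty finite set $I$, form the forest $B^-\sqcup(I\times D_1)$, in which each copy of $D_1$ is attached to $B^-$ as $D_1$ is. Let $Q_I$ be its comparability graph. This is a graph over $B$, by folding the copies onto $D_1$, and we put $B_I=\pb B{Q_I}$.

Each $B_I$ is a model of $T$, and $I\mapsto B_I$ is functorial for all maps of nonempty finite sets. The entries of a tuple in a relation of $B$ form a chain, and the $v_i$ have the same type. It follows that $B_{[N]}\cong B$. Under this isomorphism, $B_I$ is a proper downward closed substructure of $B$ for each nonempty proper subset $I\subset[N]$.

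The functor $H(I)=F(B_I)$ satisfies $|H([n])|\leq(n|B|+2)^c$. By minimality of $B$, Lemma \ref{lem:support} applies to $y$ and gives $N\leq c$.

It remains to count. Let $t(s)$ be the finite number of isomorphism classes of pointed ordered $\sigma$-structures with at most $m+s$ elements. Put $s_0=0$ and $s_{j+1}=1+c\,t(s_j)\,s_j$. We claim that a subtree $\{w:w\geq v\}$ of height at most $j$ has at most $s_j$ elements. Indeed, if the subtree has height at most $j+1$, then by induction the children of $v$ have at most $t(s_j)$ types. Each type occurs at most $c$ times among them, and the subtree of each child has at most $s_j$ elements. The same count for the minimal elements gives $|B|\leq c\,t(s_m)\,s_m$.
\end{proof}

\section{The 0-dimensional case}\label{sec:zero}

We use Hella's \emph{bijective game} on two structures $X$ and $Y$ of the same size. In each round Duplicator chooses a bijection $X\to Y$. Spoiler then chooses an element of $X$, and it is paired with its image. Duplicator wins if, after the last round, the chosen pairs form a partial isomorphism. We write $X\equiv_rY$ if she can win the game with $r$ rounds.

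In that case, $X$ and $Y$ satisfy the same sentences of quantifier rank at most $r$ in first-order logic extended by arbitrary unary generalized quantifiers \cite{Hella}. These include all counting quantifiers.

\begin{lem}\label{lem:game}
If $m=2^r+1$, then $A\times_\lambda\Gamma^+\equiv_rA^\lambda$ for every finite structure $A$ and every labelling $\lambda$.
\end{lem}
\begin{proof}
For $0\leq e<m$, let $f_e:\Gamma^+\to\Gamma^-$ exchange the second coordinates $0$ and $1$ at the levels greater than $e$, and fix all other vertices. This bijection preserves and reflects adjacency, except between level $e$ and level $e+1$. For $e<e'$, the maps $f_e$ and $f_{e'}$ agree outside the levels in $(e,e']$. We also write $f_e$ for the induced bijection $A\times_\lambda\Gamma^+\to A^\lambda$.

With $j$ rounds left, Duplicator keeps two numbers $0\leq a<b<m$ such that:
\begin{itemize}
\item $b-a=2^j$;
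\item no chosen element has its level in $(a,b]$;
\item every chosen pair is matched by $f_a$, and hence by every $f_e$ with $a\leq e\leq b$.
\end{itemize}
She starts with $a=0$ and $b=2^r$. In each round she plays $f_e$ with $e=(a+b)/2$. If Spoiler's element has a level greater than $e$, she replaces $b$ by $e$. Otherwise, and in particular if the level is $\bot$, she replaces $a$ by $e$. The three conditions are preserved.

At the end, no chosen element has level $a+1$. So on the chosen elements, $f_a$ preserves and reflects adjacency, and it commutes with the projections to $A$. It is therefore a partial isomorphism.
\end{proof}

\begin{Thm}\label{thm:counting}
Let $\C\subseteq\Fin(T)$ be closed under homomorphisms and under $\equiv_r$. Then $\C$ is defined by a coherent sentence of quantifier rank at most $2^r+1$.
\end{Thm}
\begin{proof}
Put $m=2^r+1$, and let $F_\C$ be the subterminal functor with support $\C$. Let $A\in\C$ and let $\lambda$ be a labelling. The vertices $\bot$ and $(i,0)$ of $\Gamma^+$ are pairwise adjacent, so they give a homomorphism $A\to A\times_\lambda\Gamma^+$. Hence $A\times_\lambda\Gamma^+\in\C$, and $A^\lambda\in\C$ by Lemma \ref{lem:game}.

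Thus $F_\C$ lifts along $m$-twists. By Theorem \ref{thm:fg}, $\C$ consists of the models that receive a homomorphism from one of finitely many forest structures of height at most $m$. Each of these conditions is expressed by a coherent sentence of rank at most $m$, by nesting the quantifiers along the forest.
\end{proof}

\section{Functors of constant depth}\label{sec:circuits}

A structure with universe $[n]$ is presented to a circuit by the truth tables of its relations. A function $[n]\to[n']$ is presented by the truth table of its graph.

\begin{defn}\label{def:AC}
A functor has \emph{constant depth} if there are integers $c,d\geq1$ such that its restriction to the models with universes $[n]$, for $n\geq0$, is isomorphic to a functor $F$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $A$ has universe $[n]$, then $F(A)\subseteq[(n+2)^c]$.
\item For all $n,n',u,v$ there is a circuit of depth at most $d$ and size at most $(n+n'+2)^c$ that does the following. Given a homomorphism $h:A\to B$ between models with universes $[n]$ and $[n']$, it decides whether $u\in F(A)$ and $F(h)(u)=v$.
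\end{enumerate}
These functors form the full subcategory $\AC(\Fin(T),\Set)$ of $\Set^{\Fin(T)}$.
\end{defn}

Nothing is required of the circuits on inputs that are not homomorphisms between models. A subterminal functor has constant depth exactly when its support is decided, among models, by circuits of constant depth and polynomial size.

\begin{ex}\label{ex:FO}
Call $F$ \emph{first-order} if it is given by the following data. The set $F(A)$ is the set of classes of a first-order definable partial equivalence relation on $\bigsqcup_iA^{k_i}$. The graph of $F(h)$ is defined by first-order formulas in the two-sorted structure $(A,B,h)$. All these formulas are independent of $A$, $B$ and $h$.

Definable functors are first-order. First-order functors have constant depth: represent each class by its lexicographically least tuple, and translate quantifiers into conjunctions and disjunctions \cite{Immerman}.
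\end{ex}

We quote the following lower bound.

\begin{Thm}[\cite{BIP}; see also \cite{Ros24}]\label{thm:lower}
For all $c$ and $d$ there is an $m$ with the following property. No sequence of circuits of depth $d$ and size $O(n^c)$ decides, given the matrices of $m$ permutations $\pi_1,\dots,\pi_m$ of $[n]$, whether $\pi_m\cdots\pi_1(1)=1$.
\end{Thm}

The cited papers prove the stronger bound $n^{\Omega(m^\epsilon)}$, with $\epsilon>0$ depending only on $d$.

\begin{cons}
Let $\pi=(\pi_1,\dots,\pi_m)$ be permutations of $[n]$. The graph $\Gamma_\pi$ over $L$ has the vertices
\[\bot,\qquad(0,1),\qquad(i,s)\text{ for }0<i<m\text{ and }s\in[n],\qquad(m,1).\]
The vertex $\bot$ is adjacent to everything. For $i\leq j$, the vertices $(i,s)$ and $(j,t)$ are adjacent in exactly the following cases:
\begin{itemize}
\item $j=i$ and $t=s$;
\item $j=i+1$ and $t=\pi_j(s)$;
\item $j\geq i+2$.
\end{itemize}
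\end{cons}

\begin{lem}\label{lem:perm}
If $\pi_m\cdots\pi_1(1)=1$, there is a morphism $K_L\to\Gamma_\pi$ over $L$. Otherwise there is a morphism $\Gamma_\pi\to\Gamma^-$ over $L$.
\end{lem}
\begin{proof}
Put $s_0=1$ and $s_i=\pi_i(s_{i-1})$. If $s_m=1$, then $\bot$ and the $(i,s_i)$ are pairwise adjacent vertices, one at each level.

If $s_m\neq1$, send $\bot$ to $\bot$, and send $(i,s)$ to $(i,0)$ if $s=s_i$ and to $(i,1)$ if not. Then $(0,1)$ goes to $(0,0)$ and $(m,1)$ goes to $(m,1)$, so the map is well defined. It preserves adjacency because each $\pi_i$ is a bijection.
\end{proof}

\begin{prop}\label{prop:ACfg}
Every functor of constant depth is finitely generated.
\end{prop}
\begin{proof}
Let $F$, $c$ and $d$ be as in Definition \ref{def:AC}, and let $\rho$ bound the arities in $\sigma$. Take $m$ from Theorem \ref{thm:lower} for the exponent $2c+\rho$ and the depth $d+2$. Since $F$ has polynomial growth, it is enough by Theorem \ref{thm:fg} to show that it lifts along $m$-twists.

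Suppose that it does not. Fix a model $A$ with universe $[n']$, a labelling $\lambda$, and an element $x\in F(A)$ that is not in the image of $F(A^\lambda)$. For permutations $\pi$ of $[n]$, consider the model $X_\pi=A\times_\lambda\Gamma_\pi$ and its projection $p:X_\pi\to A$.

By Lemma \ref{lem:perm}, $p$ has a section if $\pi_m\cdots\pi_1(1)=1$, and it factors through $A^\lambda\to A$ otherwise. Therefore
\begin{equation}\label{eq:reduction}
\pi_m\cdots\pi_1(1)=1\quad\Longleftrightarrow\quad F(p)(u)=x\text{ for some }u\in F(X_\pi).
\end{equation}

The universe of $X_\pi$ and the function $p$ depend only on $n$, and not on $\pi$. We identify this universe with $[N]$, where $N\leq n'n$. The truth tables of $X_\pi$ have $O(n^\rho)$ entries. Each entry is a constant or a conjunction of at most $\rho^2$ entries of the permutation matrices.

The right-hand side of \eqref{eq:reduction} is a disjunction of $(N+2)^c$ conditions, one for each $u$. Each of them is decided by a circuit of depth at most $d$ and size at most $(N+n'+2)^c$. As $A$ is fixed, we obtain circuits of depth $d+2$ and size $O(n^{2c+\rho})$ for the left-hand side. This contradicts the choice of $m$.
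\end{proof}

The model $A$ affects only the constant factor in the size of these circuits. This is why a single $m$ works for all models.

\section{The reconstruction theorem}\label{sec:main}

\begin{Thm}\label{thm:main}
Let $T$ be a guarded theory. For a functor $F:\Fin(T)\to\Set$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $F$ is definable;
\item $F$ is isomorphic to a first-order functor;
\item $F$ has constant depth.
\end{enumerate}
Consequently, $\ev:\bbT\to\AC(\Fin(T),\Set)$ is an equivalence of categories.
\end{Thm}
\begin{proof}
Example \ref{ex:FO} gives (i)$\Rightarrow$(ii)$\Rightarrow$(iii).

Suppose that $F$ has constant depth. By Proposition \ref{prop:ACfg}, it is generated by finitely many $x_i\in F(P_i)$. We claim that each functor $R_{ij}$ of Lemma \ref{lem:kernel} has constant depth.

For $A$ with universe $[n]$, there are polynomially many pairs of functions $f:P_i\to[n]$ and $g:P_j\to[n]$. A given pair belongs to $R_{ij}(A)$ if and only if $f$ and $g$ are homomorphisms and
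\[\bigvee_{v\leq(n+2)^c}\bigl(F(f)(x_i)=v\ \wedge\ F(g)(x_j)=v\bigr).\]
The first condition is a conjunction of boundedly many entries of the tables of $A$. When it holds, the second is decided by the circuits for $F$. Finally, a homomorphism $h$ acts by $(f,g)\mapsto(hf,hg)$, which is read off from boundedly many entries of the table of $h$. This proves the claim.

By Proposition \ref{prop:ACfg} again, the $R_{ij}$ are finitely generated. So $F$ is definable by Lemma \ref{lem:kernel}. The last assertion now follows from Proposition \ref{prop:ff}.
\end{proof}

We can now deduce the second theorem stated at the beginning of the paper.

\begin{cor}\label{cor:zero}
A class $\C\subseteq\Fin(T)$ closed under homomorphisms is defined by a coherent sentence if and only if it is first-order definable, if and only if it is definable with counting quantifiers, if and only if it is decided by circuits of constant depth and polynomial size.
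\end{cor}
\begin{proof}
The first condition implies the others. The second and third imply the first by Theorem \ref{thm:counting}. The fourth implies the first by Proposition \ref{prop:ACfg} and Lemma \ref{lem:sub}, applied to $F_\C$.
\end{proof}

The theorem also applies to constructions whose output is a structure. Let $\tau$ be another finite relational signature, and let $\Phi$ be a functor from $\Fin(T)$ to finite $\tau$-structures. We say that $\Phi$ has constant depth if its underlying set functor $F$ does, and so does the subfunctor of $F^k$ given by each $k$-ary symbol of $\tau$.

\begin{cor}
Every such functor $\Phi$ of constant depth is a coherent interpretation. That is, it is isomorphic to the evaluation of a $\tau$-structure in $\bbT$.
\end{cor}
\begin{proof}
By Theorem \ref{thm:main}, $F$ and the subfunctors given by the symbols of $\tau$ are evaluations of objects of $\bbT$. The functor $\ev$ preserves finite products and is fully faithful. So the inclusions of these subfunctors come from arrows of $\bbT$, and these arrows are monic by faithfulness.
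\end{proof}

\begin{cor}
Let $B$ be a $\sigma$-structure, finite or infinite. The class of finite structures that admit a homomorphism to $B$ is decided by circuits of constant depth and polynomial size if and only if it is defined by finitely many forbidden homomorphisms from finite structures.
\end{cor}
\begin{proof}
Apply Corollary \ref{cor:zero} to the complement of this class.
\end{proof}

For finite $B$, this is known from \cite{Atserias,LT}.

\section{Conclusion}

We have reconstructed the classifying pretopos of a guarded theory as the category of functors of constant depth on its finite models. The proof had three steps: such a functor lifts along twists, a tower of twists refines the Ehrenfeucht--Fra\"iss\'e cover, and polynomial growth turns bounded tree-depth into bounded size. Compactness, which fails for finite models, came back through the profinite limit of the tower.

The theorem does not hold for all coherent theories. Consider the coherent theory of strict linear orders with a first element, a last element, and a successor relation defined on every element but the last. Every homomorphism between its finite models is an isomorphism. The models of even size thus form a class closed under homomorphisms. This class is decided by trivial circuits, and it is not first-order definable.

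The following questions remain open.
\begin{enumerate}
\item Which unguarded theories satisfy the reconstruction theorem? Our proof uses guardedness through Lemma \ref{lem:closed}, so that twists of models are again models.
\item Does the theorem remain true for circuits with parity gates? The proof would go through if Theorem \ref{thm:lower} held for them. It cannot extend to logarithmic space, where the functor of connected components is computable.
\item How long must the tower of Theorem \ref{thm:cover} be? Our argument gives no explicit bound in terms of $|A|$ and $m$.
\end{enumerate}

\end{document}
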